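\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\kpp}{\mathrm{kpp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\stm}[2]{\medskip\textbf{#1 #2.}\ }
\newenvironment{pf}{\textit{Proof.}\ }{\ $\Diamond$\medskip}

\begin{document}

\begin{center}
{\Large\bf Finite groups have many conjugacy classes\\[3pt] of elements of prime power order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\parbox{12.5cm}{\small
{\sc Abstract.} We show that a finite group $G$ has at least $(\log|G|)^{2/3-o(1)}$ conjugacy classes of elements of prime power order, and that for some prime $p$ it has at least $(1-o(1))(\log\log|G|)(\ln\log\log|G|)$ classes of $p$-elements. These bounds make quantitative the extensions of Landau's theorem due to H\'ethelyi and K\"ulshammer and to \c{C}{\i}narc{\i}, Keller, Mar\'oti and Simion. Under a hypothesis on shifted primes, the exponent $2/3$ and the second bound are best possible. Unconditionally, the logarithmic bound conjectured for the class number is false for classes of elements of prime power order.}
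\end{center}

\section{Introduction}

Landau \cite{landau} proved in 1903 that the order of a finite group $G$ is bounded in terms of its number $k(G)$ of conjugacy classes. Brauer \cite[Problem 3]{brauer} asked for a good bound, and the conjecture usually attached to his problem is
\[(*)\qquad k(G)\ \geq\ \epsilon\log|G|\]
for a constant $\epsilon>0$. Pyber \cite{pyber} came within a factor $(\log\log|G|)^8$ of this. Keller \cite{keller} lowered the exponent to 7, and to 1 for solvable groups. Baumeister, Mar\'oti and Tong-Viet \cite{bmt} lowered it to any number greater than 3. For nilpotent groups Jaikin-Zapirain \cite{jaikin} obtained a superlogarithmic bound.

Landau's theorem remains true when most classes are ignored. H\'ethelyi and K\"ulshammer \cite{hk} showed that $|G|$ is bounded in terms of the number $\kpp(G)$ of classes of elements of prime power order. Now let $k_p(G)$ be the number of classes of $p$-elements, and put $m(G)=\max_p k_p(G)$. Building on a theorem of Giudici, Morgan and Praeger on simple groups \cite{gmp}, \c{C}{\i}narc{\i}, Keller, Mar\'oti and Simion \cite{ckms} showed that $|G|$ is bounded even in terms of $m(G)$. As far as we know, the rate of growth has not been determined in either theorem. The purpose of this paper is to treat Brauer's problem for these two invariants.

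\stm{Theorem}{A}{\it There is a constant $\epsilon>0$ such that every finite group $G$ with $|G|\geq 2^{16}$ satisfies
\[\kpp(G)\ \geq\ \epsilon\,\frac{(\log|G|)^{2/3}}{(\log\log|G|)^{1/3}\,\log\log\log|G|}.\]}
(See 3.4 below.)

\stm{Theorem}{B}{\it As $|G|\to\infty$,
\[m(G)\ \geq\ (1-o(1))\,(\log\log|G|)\,(\ln\log\log|G|).\]}
(See 3.5 below.)

The same method shows that an almost logarithmic bound survives if, for any one prime $r$, we discard all elements whose order is divisible both by $r$ and by another prime. Here $k_{r'}(G)$ is the number of $r$-regular classes.

\stm{Theorem}{C}{\it There is a constant $\epsilon>0$ such that for every prime $r$ and every finite group $G$ with $|G|\geq4$,
\[k_r(G)+k_{r'}(G)\ \geq\ \epsilon\,\frac{\log|G|}{(\log\log|G|)^6}.\]}
(See 3.6 below.)

The exponent $2/3$ has an arithmetical origin. Let $\Lambda_y=\mathrm{lcm}(1,\ldots,y)$, and let $\pi(y)$ be the number of primes up to $y$. Then $\Lambda_y$ has at least $2^{\pi(y)}$ divisors, all of size $2^{O(y)}$. One expects a proportion of at least about $1/y$ of them to have the form $p-1$ with $p$ prime. This kind of heuristic goes back to Erd\H{o}s's work on Carmichael numbers \cite{erdos}, and it suggests the following.

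{\bf Hypothesis (H).} {\it Along some sequence $y\to\infty$, there are at least $2^{(1-o(1))\pi(y)}$ primes $p$ such that $p-1$ divides $\Lambda_y$.}

\stm{Theorem}{D}{\it (a) There are arbitrarily large metacyclic groups $G$ with
\[\kpp(G)\ \leq\ (1+o(1))\,\frac{\log|G|}{\log\log|G|}.\]
(b) If (H) holds, then Theorem A is best possible apart from the factor $\log\log\log|G|$ and the value of $\epsilon$, and Theorem B is asymptotically best possible.}\\
(See 4.2 and 4.3 below.)

Three remarks should be made. First, (H) is unproved. It is used only in Theorem D(b), so the optimality of our bounds is conditional while the bounds themselves are not. Second, we do not improve the bound of \cite{bmt} for $k(G)$ itself, and we do not decide whether $k(G)/\log|G|$ tends to infinity. Theorem D(a) does show that $(*)$ cannot be proved by counting elements of prime power order alone. Third, Theorems A, B and C rely on the Classification of Finite Simple Groups.

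All three bounds come from a description of the large chief factors of $G$ (Theorem 3.2). For solvable groups it is close in spirit to Seager's theorem \cite{seager}, which is the main tool in \cite{keller}. The use of orbits on subsets follows Pyber \cite{pyber}. The arithmetic in Lemma 2.6 is a version, for primes in a progression, of Landau's estimate for the largest order of a permutation.

Section 2 contains the facts on simple groups and primes that we need. Theorems A, B and C are proved in Section 3, and Theorem D in Section 4.

Notation: Groups are finite, $\log$ has base 2, and $\ln$ is the natural logarithm. For a set $\sigma$ of primes, $c_\sigma$ is the $\sigma$-part of an integer $c$, and $k_\sigma(G)$ is the number of classes of $\sigma$-elements of $G$. The identity is always counted, so that $\kpp(G)=1+\sum_\ell(k_\ell(G)-1)$, where $\ell$ runs over the primes. The letter $C$ denotes positive absolute constants, not necessarily the same at each occurrence. Throughout, $G\neq1$ and
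\[M=\max\{m(G),4\}.\]
We let $d$ be the least integer $d\geq5$ such that $G$ has no alternating composition factor of degree greater than $d$.

\section{Preliminaries}

\stm{2.1}{Lemma}{\it Let $\sigma$ be a set of primes.\\
(a) If $B\leq A$ are normal in $G$, then $G$ has at most $k_\sigma(G)$ orbits on the $\sigma$-elements of $A/B$. In particular, $k_\sigma(G/B)\leq k_\sigma(G)$.\\
(b) If $S$ is a nonabelian composition factor of $G$, then $\Aut(S)$ has at most $k_\sigma(G)$ orbits on the $\sigma$-elements of $S$.}

\begin{pf}
Every $\sigma$-element of $A/B$ is the image of a $\sigma$-element of $A$, which gives (a). For (b), take a chief factor $S\times\cdots\times S$. Two elements of the first factor that are conjugate under $G$ are conjugate under $\Aut(S)$, so (a) applies.
\end{pf}

\stm{2.2}{Theorem}{\it A permutation group of degree $s$ with no alternating composition factor of degree greater than $d\geq5$ has at least $2^{s/(Cd)}$ orbits on subsets.}

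\begin{pf}
See \cite[Theorem 1]{bp}.
\end{pf}

For each simple group of Lie type we fix one description as such a group. We write $q=p^f$ for its field parameter and $\rho$ for the rank of the underlying algebraic group. Thus $\mathrm{PSU}_n(q)$, ${}^3D_4(q)$ and the Suzuki and Ree groups over $\F_q$ all have parameter $q$. The Tits group is regarded as sporadic.

\stm{2.3}{Theorem}{\it Let $S$ be a nonabelian simple group.\\
(a) $S$ is generated by two elements, so $|\Aut(S)|\leq|S|^2$.\\
(b) If $S$ is of Lie type, then $|\Aut(S)|\leq q^{C\rho^2}$, and the group of inner-diagonal automorphisms has index at most $6f$ in $\Aut(S)$. Moreover $S$ has an element of order $q-1$ or $(q-1)/2$.\\
(c) For all but finitely many $S$ of Lie type, every nontrivial irreducible projective representation of $S$ in characteristic different from $p$ has degree at least $(q-1)/2$.}

\begin{pf}
See \cite{ag} for (a), \cite[Chapter 2]{gls} for (b), and \cite{ls} for (c).
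\end{pf}

\stm{2.4}{Lemma}{\it We have $d\leq CM^{1/10}$. For every prime $r$ we also have $d\leq C(\log(2k_{r'}(G)))^2$.}

\begin{pf}
We may assume that $d\geq7$. Then $A_d$ is a composition factor of $G$, and its automorphisms preserve cycle types.

For integers $0\leq a_1,\ldots,a_{10}\leq d/2^{12}$, the group $A_d$ contains a 2-element whose nontrivial cycles are $2a_j$ cycles of length $2^j$ for each $j$. Hence $(d/2^{12})^{10}\leq M$ by 2.1(b).

Next, at least $\sqrt d/3-C$ odd integers between 3 and $\sqrt d$ are prime to $r$. Every set of such integers is the set of nontrivial cycle lengths of an $r$-regular element of $A_d$. So 2.1(b) gives the second bound.
\end{pf}

\stm{2.5}{Lemma}{\it There is an absolute constant $b\geq1$ with the following property. Let $S$ be a composition factor of $G$ of Lie type, and let $\sigma$ be a set of primes. Then\\
(a) $\rho\leq C(\log M)^2$;\\
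(b) $(q-1)_\sigma\leq bf\,k_\sigma(G)$;\\
(c) if $\rho\geq9$, then $\big((q-1)_\sigma\big)^2\leq bf\,k_\sigma(G)$.}

\begin{pf}
(a) We may assume that $\rho\geq9$. Then $S$ is classical, with a natural module of dimension $N>\rho$, and automorphisms of $S$ preserve the Jordan form of unipotent elements. Put $a=\lfloor N/2\rfloor-1$. The corresponding matrix group contains $\mathrm{SL}_a(q)$, acting as the sum of its natural module, the dual of that module, and trivial modules. Different partitions of $a$ therefore give $p$-elements in different $\Aut(S)$-orbits. There are at least $2^{\lfloor\sqrt a\rfloor-1}$ partitions of $a$, and (a) follows from 2.1(b).

(b) The group $I$ of inner-diagonal automorphisms acts faithfully on the Lie algebra of the adjoint algebraic group. Each $\Aut(S)$-orbit on $S$ is a union of at most $6f$ orbits of $I$.

Suppose first that $S$ is not a Suzuki or Ree group. Choose a root $\alpha$ fixed by the symmetry that defines $S$. Then $S$ contains the elements $h_\alpha(\lambda)$ for $\lambda\in\F_q^\times$. The eigenvalues of $h_\alpha(\lambda)$ on the Lie algebra lie in $\{\lambda^i: |i|\leq3\}$ and include $\lambda^2$. Hence an $I$-orbit contains $h_\alpha(\lambda)$ for at most 14 values of $\lambda$. Now let $\lambda$ run over the $\sigma$-elements of $\F_q^\times$ and use 2.1(b).

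A Suzuki or Ree group has a cyclic subgroup $Z$ of order $q-1$, and its Lie algebra has dimension at most 52. If $z\in Z$, then every $I$-conjugate of $z$ in $Z$ is a generator $z^j$ of $\langle z\rangle$. Raising to the $j$-th power permutes the eigenvalues of $z$, and this permutation determines $z^j$. So an $I$-orbit meets $Z$ in at most $52!$ elements, and (b) follows again.

(c) In this case there are two orthogonal roots $\alpha,\beta$ fixed by the symmetry. The element $h_\alpha(\lambda)h_\beta(\mu)$ has at most 49 distinct eigenvalues, among them $\lambda^2$ and $\mu^2$. Thus an $I$-orbit contains this element for at most $98^2$ pairs $(\lambda,\mu)$, and we conclude as in (b).
\end{pf}

We write $\varphi$ for Euler's function, and we shall use the standard estimate $f/\varphi(f)\leq C\log\log(f+3)$.

\stm{2.6}{Lemma}{\it Let $q=p^f$, let $c$ divide $q-1$, and let $T\geq2$ be such that every prime power dividing $c$ is at most $fT$. Let $\ell_1<\cdots<\ell_u$ be the prime divisors of $c$ that are congruent to $1$ modulo $f$. Then
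\[\log q\ \leq\ \frac f{\varphi(f)}\left((u+1)\log(fT)+\log\frac{q-1}c+2\right).\]
Furthermore:\\
(a) $u\leq T$.\\
(b) If $\sum\ell_i\leq fT$, then $u^2\leq C\,\dfrac f{\varphi(f)}\cdot\dfrac T{\log T}$.\\
(c) If $\sum\ell_i^2\leq fT$, then $u^3\leq3T$.}

\begin{pf}
Let $\Phi$ be the value at $p$ of the $f$-th cyclotomic polynomial. By the M\"obius product formula,
\[\Phi\ \geq\ p^{\varphi(f)}\prod_{j\geq1}(1-2^{-j})\ >\ p^{\varphi(f)}/4.\]
It is well known that, with at most one exception, the prime divisors of $\Phi$ are congruent to 1 modulo $f$. Hence $\gcd(\Phi,c)\leq(fT)^{u+1}$. Since $\Phi$ divides $q-1$, the number $\Phi/\gcd(\Phi,c)$ divides $(q-1)/c$. These three facts give the displayed bound.

As $\ell_i>if$, parts (a) and (c) are immediate.

In (b) we may assume that $u\geq1$. The same inequality gives $u\leq\sqrt{2T}$. At least $u/2$ of the $\ell_i$ are at most $z=2fT/u$, and $z/f\geq\sqrt{2T}$. By the Brun--Titchmarsh theorem \cite[Theorem 2]{mv}, at most $2z/(\varphi(f)\ln(z/f))$ primes up to $z$ are congruent to 1 modulo $f$. Therefore
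\[\frac u2\ \leq\ \frac{4fT}{u\,\varphi(f)\ln\sqrt{2T}},\]
which proves (b).
\end{pf}

\section{The main results}

Let $V$ be a chief factor of $G$. Choose a decomposition $V=W_1\times\cdots\times W_s$ into nontrivial subgroups permuted by $G$, with $s$ as large as possible. We call the $W_i$ the {\it cells} of $V$. They are permuted transitively. If $V$ is nonabelian, they are its simple factors. If $V$ is abelian, then $N_G(W_1)$ acts irreducibly and primitively on $W_1$.

Let $\mathcal P$ be the set of primes $p$ such that $G$ has an abelian chief factor of $p$-power order.

\stm{3.1}{Lemma}{\it (a) The number $s$ of cells of a chief factor satisfies $s<M$ and $s\leq Cd\log M$.\\
(b) If every cell of every factor of a chief series of $G$ has order at most $2^x$, then
\[\log|G|\leq x\,\kpp(G)\qquad\mbox{and}\qquad\log|G|\leq xM(1+|\mathcal P|).\]
(c) A chief series of $G$ has fewer than $M$ nonabelian factors.}

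\begin{pf}
Let $V=A/B$ be a chief factor. Let $\ell$ be the prime dividing $|V|$ if $V$ is abelian, and let $\ell=2$ otherwise. Every set of cells is the support of an $\ell$-element of $V$. So by 2.1(a), $G$ has at most $M$ orbits on sets of cells. This gives $s<M$, and 2.2 gives the rest of (a).

Elements of $V$ with supports of sizes $1,\ldots,s$ are pairwise nonconjugate under $G$. Hence $A\setminus B$ contains at least $s$ classes of $\ell$-elements. For the different factors of a chief series these sets $A\setminus B$ are disjoint. The total number of cells is therefore at most
\[\sum_{\ell\in\mathcal P\cup\{2\}}(k_\ell(G)-1),\]
which gives (b). The same count for $\ell=2$ gives (c).
\end{pf}

It remains to bound the size of a cell. The next theorem shows that a large cell is accounted for by a single finite field, whose multiplicative group is reflected in the classes of $G$.

\stm{3.2}{Theorem}{\it Let $W$ be a cell of a chief factor $V$ of $G$, and put $x=\log|W|$ and $L=\log(Mx)$. Then one of the following holds.

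(i) $x\leq C(dL^3+L^6)$.

(ii) $G$ has a composition factor of Lie type, with parameters $q$ and $\rho$, such that
\[\log q-2\ \leq\ x\ \leq\ C\rho^2\log(2\rho)\log q.\]
If $V$ is abelian, then $q$ and $|V|$ are powers of the same prime.

(iii) $V$ is abelian, $|W|=q=p^f$, and $q-1$ has a divisor $c$ such that
\[\log\frac{q-1}c\leq CdL^2,\qquad c_\sigma\leq f\,k_\sigma(G)\ \mbox{ for every set $\sigma$ of primes},\]
and $\gcd(c,p-1)$ divides $\Lambda_M$.}

\begin{pf}
If $V$ is nonabelian, then $W$ is a composition factor of $G$. Now (i) holds if $W$ is alternating or sporadic, and (ii) holds otherwise, by 2.3(b).

So let $V=W_1\oplus\cdots\oplus W_s$ be abelian, with $W=W_1$ of order $p^n$. Note that $\log n\leq L$, and that $\log s\leq L$ and $s\leq CdL$ by 3.1(a). Put $X=N_G(W)/C_G(W)$. Two nonzero vectors of $W$ that are conjugate under $G$ are conjugate under $X$. Hence $X$ has at most $M$ orbits on $W$, and
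\[|W|\leq M|X|.\qquad(1)\]
Since $X$ is primitive, every normal subgroup $N$ of $X$ acts homogeneously on $W$. The absolutely irreducible constituents of $N$ on $W$ are then Galois conjugate, so each of them is faithful.

Let $Z$ be maximal among the abelian normal subgroups of $X$. The subring of $\mathrm{End}(W)$ generated by $Z$ is a field $K$, and so $Z$ is cyclic. We distinguish two cases.

{\it Case 1: $\dim_KW=1$.} Put $q=|K|=|W|=p^f$, and let $H=G/C_G(V)$. As $X$ normalizes $K$, conjugation transports $K$ to a well-defined field $K_i\subseteq\mathrm{End}(W_i)$ for each $i$.

Let $A$ be the subgroup of $H$ that fixes every $W_i$ and centralizes every $K_i$. Then $|H:A|\leq s!f^s$, and $A$ embeds in $K_1^\times\times\cdots\times K_s^\times$. Since $H$ has at most $M$ orbits on $V$, we have $|H|\geq q^s/M$.

Let $A_1$ consist of the elements of $A$ that centralize $W_2,\ldots,W_s$. This is a subgroup of $K^\times$, and its order $c$ satisfies
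\[c\ \geq\ \frac{|A|}{(q-1)^{s-1}}\ \geq\ \frac q{M(sf)^s}.\]
As $sf\leq Mx$, it follows that $\log((q-1)/c)\leq CdL^2$.

Suppose that $1\neq a\in A_1$ and that $a^h\in A_1$ for some $h\in H$. Then $[V,a]=W=[V,a^h]$, so $h$ normalizes $W$ and acts on $K$ as a field automorphism. Thus each class of $H$ meets $A_1$ in at most $f$ elements, and $c_\sigma\leq fk_\sigma(G)$ by 2.1(a).

The same argument shows that the elements of $A_1\cap\F_p^\times$ are pairwise nonconjugate in $H$. This group has order $\gcd(c,p-1)$, so every prime power dividing that number is at most $M$. Hence (iii) holds.

{\it Case 2: $\dim_KW\geq2$.} Now $|Z|<|W|^{1/2}$, and (1) gives
\[x\ \leq\ 2\log M+2\log|X:Z|.\qquad(2)\]
Put $Y=C_X(Z)$. Then $X/Y$ acts faithfully on $K$, so $|X:Y|\leq n$.

Let $F$ be the Fitting subgroup of $Y$. It is a $p'$-group, and $Z(F)=Z$ by the choice of $Z$. Suppose that $F$ has class $j\geq3$. Then $\gamma_{j-1}(F)Z$ is an abelian normal subgroup of $X$. This forces $\gamma_{j-1}(F)\leq Z$ and so $\gamma_j(F)=1$, a contradiction. Thus $F$ has class at most 2.

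A faithful absolutely irreducible module for $F$ consequently has dimension $|F:Z|^{1/2}$, and so $|F:Z|\leq n^2$. The automorphisms of $F$ that are trivial on both $Z$ and $F/Z$ form a group isomorphic to $\mathrm{Hom}(F/Z,Z)$. This has order at most $|F:Z|$, because $Z$ is cyclic. Also $|\Aut(F/Z)|\leq|F:Z|^{\log|F:Z|}$. Therefore
\[\log|Y:C_Y(F)|\ \leq\ CL^2.\]

Let $E=E_1\cdots E_t$ be the product of the components of $Y$, and put $S_i=E_i/Z(E_i)$. An absolutely irreducible constituent of $E$ on $W$ has the form $U_1\otimes\cdots\otimes U_t$, where $U_i$ is an absolutely irreducible $E_i$-module. It is faithful, so $\dim U_i\geq2$ for each $i$. Hence $t\leq\log n\leq L$.

Since $FE$ is the generalized Fitting subgroup of $Y$, we have $C_Y(FE)=Z$. So $C_Y(F)/Z$ embeds in $\Aut(E)$, which has order at most $t!\prod|\Aut(S_i)|$. With (2) we obtain
\[x\ \leq\ CL^2+2\sum_{i=1}^t\log|\Aut(S_i)|.\qquad(3)\]

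Call $S_i$ {\it large} if it is isomorphic to a composition factor of $G$ and is of Lie type in characteristic $p$, with field parameter at least 9. We claim that every other $S_i$ satisfies
\[\log|\Aut(S_i)|\ \leq\ C(dL^2+L^5).\qquad(4)\]
The kernel of the action of $G$ on the cells is normal in $G$, and its image in $X$ is a normal subgroup of index at most $s!$. So if $S_i$ is not a composition factor of $G$, then $|S_i|\leq s!$, and (4) follows from 2.3(a).

Suppose then that $S_i$ is a composition factor of $G$. If it is sporadic or alternating, then (4) is clear from 2.4. If it is of Lie type, then either its field parameter is less than 9, or its characteristic is not $p$. In the latter case 2.3(c) shows that, with finitely many exceptions, the field parameter is at most $2n+1$. In both cases (4) follows from 2.3(b) and 2.5(a). This proves the claim.

By (3) and (4), either (i) holds or
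\[x\ \leq\ 4\sum_{S_i\ \mathrm{large}}\log|\Aut(S_i)|.\]
Assume the latter. Number the components so that $S_1$ has the biggest automorphism group among the large $S_i$, and let $q$ and $\rho$ be its parameters. Then
\[x\ \leq\ Ct\rho^2\log q.\qquad(5)\]

We finally bound $t$. Let $U$ be the irreducible $\F_pE_1$-module whose extension to $\overline\F_p$ contains $U_1$. It contains $U_1$ exactly once, whereas $U_1$ occurs at least $2^{t-1}$ times in $W\otimes\overline\F_p$. Hence $|W|\geq|U|^{2^{t-1}}$.

The image of $E_1$ in $\mathrm{GL}(U)$ maps onto $S_1$, so by 2.3(b) it contains an element of order at least $(q-1)/2$. Every element of $\mathrm{GL}(U)$ has order less than $|U|$. Thus $|U|>(q-1)/2\geq\sqrt q$. This gives both $\log q\leq x+2$ and $x\geq2^{t-2}\log q$.

Comparing the last inequality with (5), we find that $2^t\leq Ct\rho^2$, whence $t\leq C\log(2\rho)$. Now (5) shows that (ii) holds.
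\end{pf}

In case (ii) we put $c=q-1$ and $q=p^f$. By 2.5(b), in both (ii) and (iii) we then have
\[f\leq x+2,\qquad\log\frac{q-1}c\leq CdL^2,\qquad c_\sigma\leq bf\,k_\sigma(G).\qquad(6)\]
Moreover, by 2.5(a), in both cases
\[x\ \leq\ CL^5\log q.\qquad(7)\]

\stm{3.3}{Corollary}{\it In the situation of 3.2 we have $x\leq CM^2$, and hence $L\leq C\log M$.}

\begin{pf}
In case (i), 2.4 gives $x\leq CML^6$. In the other two cases (6) allows us to apply 2.6 with $T=bM$. Using 2.6(a) and $f/\varphi(f)\leq CL$, we get $\log q\leq CML^3$. So by (7), in all cases
\[x\ \leq\ CM(\log(Mx))^8,\]
and this implies $x\leq CM^2$.
\end{pf}

\stm{3.4}{Theorem}{\it Let $k=\max\{\kpp(G),16\}$. Then
\[\log|G|\ \leq\ Ck^{3/2}(\log k)^{1/2}(\log\log k)^{3/2}.\]
In particular, Theorem A holds.}

\begin{pf}
By 3.1(b) it suffices to show that every cell $W$ satisfies
\[x=\log|W|\ \leq\ C\sqrt{k\log k}\,(\log\log k)^{3/2}.\qquad(8)\]
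We have $M\leq k$. Hence $d\leq Ck^{1/10}$ by 2.4, and $L\leq C\log k$ by 3.3. So (8) is clear in case (i) of 3.2.

In the other cases $f\leq Ck^2$, and therefore $f/\varphi(f)\leq C\log\log k$. Let $\ell_1,\ldots,\ell_u$ be as in 2.6. Each $\ell_i$ divides $|G|$, so $k_{\ell_i}(G)\geq2$ and
\[\sum_i k_{\ell_i}(G)\ \leq\ 2\sum_i(k_{\ell_i}(G)-1)\ \leq\ 2k.\]
Put $T=2bk$. By (6), the hypothesis of 2.6 is satisfied and $\sum\ell_i\leq fT$. Also
\[\log q\ \leq\ C(\log\log k)\left(u\log k+k^{1/10}(\log k)^2\right).\qquad(9)\]

Suppose that (iii) holds, or that (ii) holds with $\rho\leq8$. Then $x\leq C\log q$. By 2.6(b) we have $u^2\leq Ck\log\log k/\log k$, and substituting this in (9) gives (8).

Suppose finally that (ii) holds with $\rho\geq9$. Then $\sum\ell_i^2\leq fT$ by 2.5(c), so $u\leq Ck^{1/3}$ by 2.6(c). Now (7) and (9) yield $x\leq Ck^{1/3}(\log k)^7$, which is stronger than (8).

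To deduce Theorem A we may assume that $k\leq\log|G|$. We then replace $k$ by $\log|G|$ in the two logarithmic factors and solve for $k$.
\end{pf}

\stm{3.5}{Theorem}{\it We have
\[\log\log|G|\ \leq\ \pi(M)+C\sqrt M\log\log M.\]
In particular, Theorem B holds.}

\begin{pf}
By 3.1(b) and 3.3 we have $\log|G|\leq CM^3(1+|\mathcal P|)$, so the task is to count the primes in $\mathcal P$. For $p\in\mathcal P$, apply 3.2 to a chief factor of $p$-power order. By 2.4 and 3.3, both $dL^3+L^6$ and $dL^2$ are at most $C\sqrt M$.

In case (i) we have $p\leq2^{C\sqrt M}$.

In case (ii), $p$ is the characteristic of a nonabelian composition factor of $G$. By 3.1(c) there are fewer than $M$ such primes.

In case (iii), write $p-1=ee'$ with $e=\gcd(c,p-1)$. Then $e$ divides $\Lambda_M$. Also $e'$ divides $(q-1)/c$, so $e'\leq2^{C\sqrt M}$. Primes greater than $\sqrt M$ divide $\Lambda_M$ at most once, so $\Lambda_M$ has at most $2^{\pi(M)}(1+\log M)^{\sqrt M}$ divisors.

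Altogether
\[1+|\mathcal P|\ \leq\ 2^{\pi(M)+C\sqrt M\log\log M},\]
and the stated inequality follows. It shows that $m(G)\to\infty$ as $|G|\to\infty$. By the prime number theorem it then gives $\log\log|G|\leq(1+o(1))\,m(G)/\ln m(G)$, which implies Theorem B.
\end{pf}

\stm{3.6}{Theorem}{\it Let $r$ be a prime, and put $k=\max\{k_r(G)+k_{r'}(G),4\}$. Then $\log|G|\leq Ck(\log k)^6$. In particular, Theorem C holds.}

\begin{pf}
Both $M$ and $\kpp(G)$ are at most $k$. So by 3.1(b) it suffices to show that $x\leq C(\log k)^6$ for every cell. We have $L\leq C\log k$ by 3.3, and $d\leq C(\log k)^2$ by 2.4. This settles case (i) of 3.2.

In the other cases (6) gives $c=c_rc_{r'}\leq(bfk)^2$, so $\log c\leq C\log k$. In case (ii) we have $c=q-1$, and (7) applies. In case (iii),
\[x=\log q\ \leq\ 1+\log c+CdL^2\ \leq\ C(\log k)^4.\]
This completes the proof.
\end{pf}

\section{Groups with few classes of elements of prime power order}

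Let $y\geq2$ be an integer, and let $\mathcal Q$ be a set of primes $p>y$ such that $p-1$ divides $\Lambda_y$. We form the metacyclic group
\[G(y,\mathcal Q)=\Big(\prod_{p\in\mathcal Q}\mathbb Z/p\mathbb Z\Big)\rtimes\mathbb Z/\Lambda_y\mathbb Z,\]
in which a generator of the complement acts on each $\mathbb Z/p\mathbb Z$ as multiplication by a primitive root.

\stm{4.1}{Lemma}{\it The group $G=G(y,\mathcal Q)$ satisfies
\[m(G)\leq y,\qquad\kpp(G)\leq1+|\mathcal Q|+y\pi(y),\qquad\log|G|=\sum_{p\in\mathcal Q}\log p+O(y).\]}

\begin{pf}
For $p\in\mathcal Q$, the nontrivial $p$-elements form a single class. For a prime $\ell\leq y$, a Sylow $\ell$-subgroup has order at most $y$, so $k_\ell(G)\leq y$. Finally $\log\Lambda_y=O(y)$ by Chebyshev's estimate.
\end{pf}

\stm{4.2}{Theorem}{\it There are arbitrarily large groups $G=G(y,\mathcal Q)$ with
\[\kpp(G)\leq(1+o(1))\frac{\log|G|}{\log\log|G|}.\]}

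\begin{pf}
By a theorem of Baker and Harman \cite{bh}, there is a constant $A$ with the following property. For all large $z$, at least $z/(\log z)^A$ primes $p\leq z$ are such that $p-1$ has no prime factor greater than $z^{0.3}$.

Put $y=\lfloor z^{1/3}\rfloor$. Discard those $p$ for which $p-1$ is divisible by a prime power $\ell^a>y$ with $a\geq2$. There are $O(z/\sqrt y)$ of them. Discard also those with $p\leq z/(\log z)^{A+1}$.

For large $z$ the remaining set $\mathcal Q$ has $N\geq z/(2(\log z)^A)$ elements. Each $p\in\mathcal Q$ satisfies $p-1\mid\Lambda_y$ and $\log p=(1+o(1))\log z$. Since $y\pi(y)\leq z^{2/3}=o(N)$, Lemma 4.1 gives
\[\kpp(G)\leq(1+o(1))N\qquad\mbox{and}\qquad\log|G|=(1+o(1))N\log z.\]
In particular $\log\log|G|=(1+o(1))\log z$, and the assertion follows.
\end{pf}

\stm{4.3}{Theorem}{\it Assume (H).\\
(a) There are arbitrarily large metacyclic groups $G$ with
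\[m(G)\leq(1+o(1))(\log\log|G|)(\ln\log\log|G|).\]
(b) There are arbitrarily large metacyclic groups $G$ with
\[\kpp(G)\leq C\,\frac{(\log|G|)^{2/3}}{(\log\log|G|)^{1/3}}.\]}

\begin{pf}
Let $y$ run through the sequence in (H).

(a) Let $\mathcal Q$ consist of all primes $p>y$ with $p-1\mid\Lambda_y$, and put $G=G(y,\mathcal Q)$. Then $m(G)\leq y$ by 4.1, while
\[\log\log|G|\ \geq\ \log|\mathcal Q|\ \geq\ (1-o(1))\,y/\ln y.\]
This gives (a).

(b) For large $y$, a divisor of $\Lambda_y$ that is at most $2^{y/20}$ has at most $y/(10\log y)\leq\pi(y)/10$ prime factors greater than $\sqrt y$. A set of size $\pi(y)$ has at most $2^{\pi(y)/2}$ subsets of size at most $\pi(y)/10$. So the number of such divisors is at most
\[2^{\pi(y)/2}(1+\log y)^{\sqrt y}=2^{(1/2+o(1))\pi(y)}.\]
By (H) we can therefore choose $\mathcal Q$ to consist of exactly $N=y\pi(y)$ primes $p>2^{y/20}$ with $p-1\mid\Lambda_y$.

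For $G=G(y,\mathcal Q)$, Lemma 4.1 gives $\kpp(G)\leq2N+1$ and $Ny/20\leq\log|G|\leq CNy$. Thus $\kpp(G)\leq Cy^2/\log y$, while $\log|G|$ has the order of magnitude $y^3/\log y$. This gives (b).
\end{pf}

\begin{thebibliography}{99}

\bibitem{ag} M. Aschbacher and R. Guralnick, Some applications of the first cohomology group, J. Algebra 90 (1984), 446--460.

\bibitem{bp} L. Babai and L. Pyber, Permutation groups without exponentially many orbits on the power set, J. Combin. Theory Ser. A 66 (1994), 160--168.

\bibitem{bh} R. C. Baker and G. Harman, Shifted primes without large prime factors, Acta Arith. 83 (1998), 331--361.

\bibitem{bmt} B. Baumeister, A. Mar\'oti and H. P. Tong-Viet, Finite groups have more conjugacy classes, Forum Math. 29 (2017), 259--275.

\bibitem{brauer} R. Brauer, Representations of finite groups, in: Lectures on Modern Mathematics, Vol. I, Wiley, New York, 1963, 133--175.

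\bibitem{ckms} B. \c{C}{\i}narc{\i}, T. M. Keller, A. Mar\'oti and I. I. Simion, More on Landau's theorem and conjugacy classes, arXiv:2406.11199.

\bibitem{erdos} P. Erd\H{o}s, On pseudoprimes and Carmichael numbers, Publ. Math. Debrecen 4 (1956), 201--206.

\bibitem{gmp} M. Giudici, L. Morgan and C. E. Praeger, Finite simple groups have many classes of $p$-elements, arXiv:2411.18863.

\bibitem{gls} D. Gorenstein, R. Lyons and R. Solomon, The Classification of the Finite Simple Groups, Number 3, Amer. Math. Soc., Providence, RI, 1998.

\bibitem{hk} L. H\'ethelyi and B. K\"ulshammer, Elements of prime power order and their conjugacy classes in finite groups, J. Aust. Math. Soc. 78 (2005), 291--295.

\bibitem{jaikin} A. Jaikin-Zapirain, On the number of conjugacy classes of finite nilpotent groups, Adv. Math. 227 (2011), 1129--1143.

\bibitem{keller} T. M. Keller, Finite groups have even more conjugacy classes, Israel J. Math. 181 (2011), 433--444.

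\bibitem{landau} E. Landau, \"Uber die Klassenzahl der bin\"aren quadratischen Formen von negativer Discriminante, Math. Ann. 56 (1903), 671--676.

\bibitem{ls} V. Landazuri and G. M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, J. Algebra 32 (1974), 418--443.

\bibitem{mv} H. L. Montgomery and R. C. Vaughan, The large sieve, Mathematika 20 (1973), 119--134.

\bibitem{pyber} L. Pyber, Finite groups have many conjugacy classes, J. London Math. Soc. (2) 46 (1992), 239--249.

\bibitem{seager} S. M. Seager, The rank of a finite primitive solvable permutation group, J. Algebra 105 (1987), 389--394.

\end{thebibliography}

\end{document}
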